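\documentclass[reqno]{amsart}
\usepackage[top=1.1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short construction of continuous energy solutions]{A short construction of weak solutions with continuous energy to the 3D deterministic and stochastic Navier-Stokes equations}
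\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheskidov, Zeng and Zhang proved that every divergence-free field in $L^2(\T^3)$ is the initial value of infinitely many weak solutions of the Navier-Stokes equations that are continuous in $L^2$ and have smooth energy profiles. They proved the same under additive noise, with probabilistically strong solutions. We give a short self-contained proof of these results, with an explicit class of energy profiles.

The iteration starts from averages of Galerkin approximations. It removes the Reynolds stress one rank-one piece at a time, using time-independent flows with a logarithmic profile of the kind introduced by Zhao. Only one number is tracked along the iteration, and the noise plays no role after the initial step.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Deterministic Navier-Stokes equations}

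Let $\T^3=\R^3/\Z^3$ and $\nu>0$. This paper concerns the Cauchy problem for the Navier-Stokes equations (NSE)
\begin{equation}\label{NS}
\p_t v-\nu\Delta v+\dv(v\otimes v)+\nabla P=0,\qquad \dv v=0,\qquad v(0)=v_0,
\end{equation}
with $v_0$ in the space $H$ of divergence-free fields in $L^2(\T^3;\R^3)$.

The construction of Leray \cite{Leray} and Hopf \cite{Hopf} gives a global weak solution for every such datum, but it gives only weak continuity in time. Buckmaster and Vicol \cite{BV} obtained solutions in $C([0,T];L^2)$ by convex integration, without prescribing the datum. Cheskidov, Zeng and Zhang \cite{CZZ} achieved both properties at once. Our purpose is to give a simpler proof of their theorems.

\begin{theorem}[Non-uniqueness with continuous energy]\label{thm-nonuniq}
Every $v_0\in H$ is the initial value of infinitely many weak solutions $v\in C([0,\infty);L^2)$ of \eqref{NS}.
\end{theorem}

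The solutions are told apart by their energy. In \cite{CZZ} the energy profiles are selected in the course of the proof. Here they can be named in advance.

\begin{theorem}[Prescribed datum and energy]\label{thm-det}
Let $T>0$ and $v_0\in H$. Let $e\in C([0,T])$ satisfy $e(0)=\|v_0\|_{L^2}^2$ and $e(t)>e(0)$ for $t\in(0,T]$. Then \eqref{NS} has a weak solution $v\in C([0,T];L^2)$ with
\[
\|v(t)\|_{L^2}^2=e(t)\qquad\text{for all }t\in[0,T].
\]
In particular, this applies to the infinitely many smooth profiles $e(t)=\|v_0\|_{L^2}^2+ct$, $c>0$.
\end{theorem}

\subsection{Stochastic Navier-Stokes equations}

Let $(\Omega,\F,\{\F_t\},\mathbb P)$ be a stochastic basis with a normal filtration. Let $W$ be a $GG^*$-Wiener process on this basis, where $G$ is a Hilbert-Schmidt operator whose range consists of mean-free fields in $H$. The filtration may be the one generated by $W$, or a larger one. Set $\kappa:=\tr(GG^*)$ and consider
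\begin{equation}\label{SNS}
\mathrm{d}v+\big(-\nu\Delta v+\dv(v\otimes v)+\nabla P\big)\dd t=\mathrm{d}W,\qquad \dv v=0,\qquad v(0)=v_0.
\end{equation}
Solutions are probabilistically strong and analytically weak; see Definition \ref{def-sol}.

\begin{theorem}[Prescribed datum and mean energy]\label{thm-sto}
Let $r\in[1,\infty)$ and $T>0$. Let $v_0$ be an $\F_0$-measurable $H$-valued random variable with $\|v_0\|_{L^2}\le M$ a.s., for some constant $M$. Let $e\in C([0,T])$ satisfy
\begin{equation}\label{e-cond}
e(0)=\E\|v_0\|_{L^2}^2,\qquad e(t)>e_*(t):=\E\|v_0\|_{L^2}^2+\kappa t\quad\text{for }t\in(0,T].
\end{equation}
Then \eqref{SNS} has an adapted solution $v\in L^{2r}(\Omega;C([0,T];L^2))$ with
\[
\E\|v(t)\|_{L^2}^2=e(t)\qquad\text{for all }t\in[0,T].
\]
In particular, this applies to the infinitely many smooth profiles $e(t)=e_*(t)+ct$, $c>0$.
\end{theorem}

\begin{corollary}[Global solutions]\label{cor-sto}
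For every $\F_0$-measurable $H$-valued random variable $v_0$, equation \eqref{SNS} has infinitely many probabilistically strong solutions with paths in $C([0,\infty);L^2)$.
\end{corollary}

These four statements contain Theorems 1.1--1.3 and Corollary 1.4 of \cite{CZZ}.

\subsection{Comparison with previous works}\leavevmode

\medskip
\noindent{\it Deterministic NSE.}
Convex integration entered fluid dynamics with the work of De Lellis and Sz\'ekelyhidi \cite{DS09,DS10} on the Euler equations. After \cite{BV}, solutions of \eqref{NS} with prescribed $L^2$ data and strong continuity for $t>0$ were constructed in \cite{BCV,BMS}. Continuity at $t=0$ is due to \cite{CZZ}. The sequel \cite{CZZ2} obtains continuous and decreasing energy for data in $H^{1/2}$. Sattig and Sz\'ekelyhidi \cite{SS} observed that a qualitative perturbation statement can replace the usual hierarchy of inductive estimates. They do not prescribe the datum, and they take the perturbation from \cite{BMS}.

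All these Navier-Stokes constructions use time-dependent building blocks. The stationary Mikado flows of Daneri and Sz\'ekelyhidi \cite{DaS}, concentrated at a single scale, make the viscous error small in dimensions $d\ge4$ \cite{Luo}, but just fail to do so when $d=3$. Zhao \cite{Zhao} overcame this with a Mikado flow whose profile is a truncated planar dipole, which gains a logarithm. He used it to construct stationary $L^2$ solutions in three dimensions.

\medskip
\noindent{\it Stochastic NSE.}
Compactness methods give martingale solutions \cite{FG}. Hofmanov\'a, Zhu and Zhu constructed probabilistically strong solutions with prescribed $L^2$ data, but with no bound on the energy near $t=0$ \cite{HZZ1}. They also constructed solutions in $C_tL^2$ whose data are not prescribed \cite{HZZ2}. Gess and Lasarzik \cite{GL} showed that one can remain on the given probability space by taking weak limits, at the price of obtaining measure-valued solutions.

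\medskip
\noindent{\it Current work.}
The table compares our proof with that of \cite{CZZ}.

\begin{center}\small
\begin{tabular}{lll}
\hline
 & \cite{CZZ} & This paper\\
\hline
Initial step & well-posedness of the $\Lambda$-NSE & averaged Galerkin approximations\\
Building blocks & jets, five parameters, temporal corrector & one time-independent sequence\\
Old stress & mollification and geometric lemma & density of rank-one stresses\\
Induction & six estimates, with derivatives and all moments & one number, no derivatives\\
Noise & truncated anew at every step & used in the initial step only\\
\hline
\end{tabular}
\end{center}

Several ideas are borrowed.
\begin{itemize}
\item The logarithmic gain in Section \ref{sec-flow}, and the use of a symmetric stress to exploit it, are Zhao's \cite{Zhao}. We give a short derivation from the periodic heat kernel.
\item Nonnegative stresses whose trace counts as energy come from \cite{DS10,DaS}, and treating one rank-one piece at a time goes back to Nash \cite{Nash}.
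\item The qualitative form of the iteration follows \cite{SS}, and measuring the iterates by moments follows \cite{HZZ2}.
\item Starting from a stress that vanishes at $t=0$, and perturbing ever closer to that time, is the plan of \cite{CZZ}.
\item Section \ref{sec-init} is related to \cite{GL}, and to the passage from measure-valued solutions to subsolutions in \cite{SW}.
\end{itemize}
What we add is the construction of the first relaxed solution in Section \ref{sec-init}, and the argument of Section \ref{sec-stress}, which reduces the random time-dependent perturbation to a deterministic stationary one. No convex integration result is quoted. The outside tools are standard, and those needing a statement are collected in the Appendix.

\subsection{Further comments and remarks}\leavevmode

\medskip
$(i)$ {\it Decreasing energy.} For deterministic mean-free data $v_0\neq0$, the same proof gives solutions with smooth and strictly decreasing energy. See Remark \ref{rem-decr}.

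\medskip
$(ii)$ {\it Limits of the method.} The remarks in \cite{CZZ} also discuss positive Sobolev regularity for smoother data, and hyperdissipative equations. These are not part of the theorems above, and our argument does not address them. We do not claim that our solutions belong to the Leray-Hopf class.

\bigskip
\noindent{\bf Notations.}
We write $\|\cdot\|_p$ for the norm of $L^p(\T^3)$, and $\int f$ for the integral over $\T^3$. Matrices carry the Frobenius norm, and inequalities between symmetric matrices are meant as quadratic forms. For symmetric $F$ we have $|\tr F|\le\sqrt3|F|$, and $|F|\le\tr F$ if $F\ge0$. We put $F^\sharp:=F+|F|\Id$, so that
\begin{equation}\label{sharp}
F^\sharp\ge0,\qquad |F^\sharp|\le3|F|,\qquad \tr F^\sharp\le5|F|.
\end{equation}

Let $\Pi$ be the Leray projector, and set
\[
\D S:=\Pi\dv S .
\]
The operator $\D$ is bounded from $L^1$ to $H^{-3}$, since $L^1\subset H^{-2}$. It annihilates every field of the form $\rho\,\Id$ with $\rho$ scalar. The operator $\RR$ of Lemma \ref{lem-R} takes values in symmetric matrix fields and satisfies $\D\RR f=\Pi f$ for mean-free $f$.

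For $p=1,2$, let $X_p$ be the Banach space of adapted processes $f$, with scalar, vector or matrix values and with paths in $C([0,T];L^p)$, such that
\[
\|f\|_{X_p}:=\Big\|\sup_{t\in[0,T]}\|f(t)\|_p\Big\|_{L^{pr}(\Omega)}<\infty .
\]
Then $\|fg\|_{X_1}\le\|f\|_{X_2}\|g\|_{X_2}$.

\section{Strategy of proof}

We work with \eqref{SNS}, since \eqref{NS} is the case where $G=0$ and $\Omega$ is a single point. Until the end of the proof of Theorem \ref{thm-sto}, we fix $r$, $T$, $v_0$ and $e$ as in that theorem.

\subsection{Relaxed Navier-Stokes system}

Consider the linear equation
\begin{equation}\label{lin}
u(t)=v_0+\int_0^t(\nu\Delta u-\D S)\dd s+W(t)\quad\text{in }H^{-3},\ \text{for all }t\in[0,T],\ \text{a.s.}
\end{equation}

\begin{definition}\label{def-sol}
A solution of \eqref{SNS} on $[0,T]$ is an adapted process $v$ with paths in $C([0,T];H)$ such that \eqref{lin} holds for $(u,S)=(v,v\otimes v)$.
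\end{definition}

Pairing with smooth divergence-free fields shows that this is the usual weak formulation.

\begin{definition}\label{def-rel}
A relaxed solution is a pair $(u,S)\in X_2\times X_1$, with $u$ divergence-free and $S$ symmetric, that satisfies \eqref{lin} and
\[
R:=S-u\otimes u\ge0 .
\]
We call $R$ its Reynolds stress, and $\gamma(t):=e(t)-\E\int\tr S(t)$ its energy gap. It is admissible if
\[
R(0)=0\quad\text{a.s.},\qquad \gamma(t)>0\quad\text{for }t\in(0,T].
\]
The defect of an admissible relaxed solution is $d(u,S):=\|R\|_{X_1}+\max_{[0,T]}\gamma$.
\end{definition}

The gap is continuous by dominated convergence, and $\gamma(0)=0$ in the admissible case. The condition $S\ge u\otimes u$ says that $\zeta\cdot S\zeta\ge(\zeta\cdot u)^2$ for all $\zeta\in\R^3$. It is therefore preserved by convex combinations, and by convolution with a probability density.

\subsection{Initial relaxed solution}

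\begin{proposition}\label{prop-init}
There exists an admissible relaxed solution.
\end{proposition}

The Fej\'er mean of a Galerkin approximation is, up to a small correction, a relaxed solution with the right energy. Its stress at $t=0$ is small, but need not vanish. In Section \ref{sec-init} we glue such solutions together, using better ones as $t\to0$.

\subsection{Main iteration}

\begin{proposition}\label{prop-iter}
For every admissible relaxed solution $(u,S)$ and every $\ve>0$, there is an admissible relaxed solution $(u_+,S_+)$ with
\[
d(u_+,S_+)\le\ve,\qquad \|u_+-u\|_{X_2}^2\le2\,d(u,S).
\]
\end{proposition}

Section \ref{sec-flow} constructs time-independent flows that replace a stress $\chi(x)^2\,\xi\otimes\xi$. Section \ref{sec-stress} shows that the stresses which can be replaced form a set that is closed under sums and limits, and deduces that every nonnegative adapted stress vanishing near $t=0$ can be replaced. Proposition \ref{prop-iter} and the main results follow in Section \ref{sec-proof}.

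\section{Construction of the initial relaxed solution}\label{sec-init}

This section proves Proposition \ref{prop-init}. Let $z$ be the solution of the Stokes equation with datum $v_0$ and noise $W$. Let $u_n$ be the Galerkin approximations, and $m_n$ the martingales in their energy inequality. These objects are recalled in Lemmas \ref{lem-z} and \ref{lem-gal}.

\medskip
\noindent{\bf Step 1. Fej\'er means.}
Let $J_n$ be convolution with the product Fej\'er kernel with frequencies in $\{\max_i|k_i|\le n\}$. This kernel is a probability density, and $J_n\to I$ strongly on $L^2$. Also $J_n\Pi_n=J_n\Pi$, where $\Pi_n$ is the Galerkin projection. Define
\begin{align*}
y_n&:=J_n(u_n-z), & U_n&:=z+y_n=J_nu_n+(I-J_n)z,\\
\rho_n&:=|U_n\otimes U_n-J_nu_n\otimes J_nu_n|, & S_n&:=J_n(u_n\otimes u_n)+\rho_n\Id .
\end{align*}
Subtract \eqref{z-eq} from \eqref{gal-eq} and apply $J_n$. The datum and the noise cancel, and we get
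\begin{equation}\label{yn-eq}
\p_ty_n=\nu\Delta y_n-\D S_n,\qquad y_n(0)=0 .
\end{equation}
In particular $y_n$ is mean-free. Jensen's inequality gives $J_n(u_n\otimes u_n)\ge J_nu_n\otimes J_nu_n$. Together with \eqref{gal-en}, this yields
\begin{equation}\label{Sn}
S_n\ge(z+y_n)\otimes(z+y_n),\qquad
\int\tr S_n(t)\le\|v_0\|_2^2+\kappa t+m_n(t)+3\|\rho_n(t)\|_1 .
\end{equation}
Each path of $z$ has compact range in $L^2$, so $\|(I-J_n)z\|_{X_2}\to0$ by dominated convergence. Since $u_n$ and $U_n$ are bounded in $X_2$, it follows that
\[
\|\rho_n\|_{X_1}\to0 .
\]

\medskip
\noindent{\bf Step 2. Convex combinations.}
By \eqref{yn-eq} and $\D(\rho_n\Id)=0$, we have $\|\p_ty_n\|_{H^{-3}}\lesssim\|y_n\|_2+\|u_n\|_2^2$. Hence $(y_n)$ is bounded in the Hilbert space $L^2(\Omega;H^1(0,T;H^{-3}))$. By weak compactness and Mazur's lemma, there are finite convex combinations $\bar y_j$ of $\{y_n:n\ge j\}$, with deterministic coefficients, that converge in this space. They then converge in $L^2(\Omega;C([0,T];H^{-3}))$.

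All moments of $\sup_t\|\bar y_j\|_2$ are bounded uniformly in $j$, and $\|f\|_{H^{-1}}\le\|f\|_{H^{-3}}^{1/3}\|f\|_2^{2/3}$. So $(\bar y_j)$ is Cauchy in probability in $C([0,T];H^{-1})$, and by uniform integrability
\[
\bar y_j\to y\quad\text{in }L^r(\Omega;C([0,T];H^{-1})).
\]
The limit $y$ is adapted, mean-free and divergence-free, and $y(0)=0$.

Let $\bar S_j$, $\bar\rho_j$, $\bar m_j$ be the same convex combinations of $S_n$, $\rho_n$, $m_n$. Then \eqref{yn-eq} and \eqref{Sn} hold for the barred quantities, and $\|\bar\rho_j\|_{X_1}\to0$. Moreover $\E\bar m_j(t)=0$, and $\bar m_j$ obeys the bound in \eqref{gal-mom}.

\medskip
\noindent{\bf Step 3. Gluing in time.}
For $j\ge0$ let $I_j:=[2^{-j-1}T,2^{-j+1}T]\cap(0,T]$. Let $\theta_j\ge0$ be a smooth partition of unity on $(0,T]$, with $\theta_j$ supported in $I_j$. Put
\[
F_j:=-\theta_j'\,\RR(\bar y_j-y),\qquad
Z_j:=\sup_{t\in(0,T]}\big(3\|\bar\rho_j\|_1+5\|F_j\|_1+\|\bar y_j-y\|_{H^{-1}}\big).
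\]
Recall that $\RR$ is bounded from $H^{-1}$ to $L^1$. Keeping the $\theta_j$ fixed and passing to a subsequence of the convex combinations, we can therefore arrange that
\begin{equation}\label{Zj}
\|Z_j\|_{L^r(\Omega)}\le2^{-j-2}\min\Big\{1,\ \min_{I_j}(e-e_*)\Big\}.
\end{equation}
The right-hand side is positive by \eqref{e-cond}. For $t\in(0,T]$ define the locally finite sums
\[
u:=z+\sum_j\theta_j\bar y_j,\qquad F:=\sum_jF_j,\qquad S:=\sum_j\theta_j\bar S_j+F^\sharp .
\]
These processes are adapted and continuous on $(0,T]$. By convexity and \eqref{sharp}, $R:=S-u\otimes u\ge0$. Since $\sum_j\theta_j'=0$, we have $\sum_j\theta_j'\bar y_j=\sum_j\theta_j'(\bar y_j-y)=-\D F$. Hence
\begin{equation}\label{glued}
\p_t(u-z)=\nu\Delta(u-z)-\D S\qquad\text{on }(0,T].
\end{equation}
By \eqref{Sn} and \eqref{sharp},
\begin{equation}\label{glued-en}
\|u(t)\|_2^2+\|R(t)\|_1\le\int\tr S(t)\le\|v_0\|_2^2+\kappa t+\sum_j\theta_j(t)\bar m_j(t)+\sum_{j:\,t\in I_j}Z_j .
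\end{equation}
Taking expectations and using \eqref{Zj}, we obtain
\[
\E\int\tr S(t)\le e_*(t)+\tfrac12\big(e(t)-e_*(t)\big)<e(t),\qquad t\in(0,T].
\]

\medskip
\noindent{\bf Step 4. Continuity at the initial time.}
Let $Y_j:=Z_j+\sup_{I_j}|\bar m_j|$. By \eqref{Zj} and \eqref{gal-mom}, $\|Y_j\|_{L^r(\Omega)}\lesssim2^{-j/2}$, so $\sum_jY_j\in L^r(\Omega)$. Thus $Y(t):=\sum_{j:\,t\in I_j}Y_j$ is dominated by a random variable in $L^r(\Omega)$, and $Y(t)\to0$ a.s.\ as $t\to0$. By \eqref{glued-en} and the definition of $Z_j$,
\begin{equation}\label{at0}
\|u(t)\|_2^2+\|R(t)\|_1\le\|v_0\|_2^2+\kappa t+Y(t),\qquad \|u(t)-z(t)-y(t)\|_{H^{-1}}\le Y(t).
\end{equation}
Almost surely, then, $u(t)$ is bounded in $L^2$ and tends to $z(0)+y(0)=v_0$ in $H^{-1}$. So $u(t)\rightharpoonup v_0$ in $L^2$, and $\liminf_{t\to0}\|u(t)\|_2\ge\|v_0\|_2$. The first inequality in \eqref{at0} now forces
\[
u(t)\to v_0\ \text{ in }L^2,\qquad R(t)\to0\ \text{ in }L^1 .
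\]
Set $u(0):=v_0$ and $S(0):=v_0\otimes v_0$. Then $(u,S)\in X_2\times X_1$ by \eqref{at0}. Integrating \eqref{glued} from $0$ and adding \eqref{z-eq} gives \eqref{lin}. Hence $(u,S)$ is an admissible relaxed solution. \qed

\section{Logarithmic velocity flow}\label{sec-flow}

Nothing in this section depends on time or on $\omega$. We call a unit vector $\xi$ \emph{rational} if it is parallel to an element of $\Z^3\setminus\{0\}$. Such vectors are dense in the sphere. We write $\p_\xi:=\xi\cdot\nabla$.

\subsection{Logarithmic profiles}

The next lemma expresses the failure of the embedding $L^1\subset H^{-1}$ in two dimensions. This is the mechanism found in \cite{Zhao}.

\begin{lemma}\label{lem-profile}
Let $\xi$ be rational. There are a unit vector $\eta\perp\xi$ and functions $\psi_n\in C^\infty(\T^3)$ with $\p_\xi\psi_n=0$ such that, with $\phi_n:=\p_\eta\psi_n$,
\begin{gather}
\|\phi_n\|_2=1,\qquad \phi_n^2\to1\ \text{ in distributions},\label{prof-1}\\
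\|\psi_n\|_2+\|\nabla\psi_n\|_1+\|\Delta\psi_n\|_1\to0 .\label{prof-2}
\end{gather}
\end{lemma}

\begin{proof}
The lattice $\Gamma:=\{k\in\Z^3:k\cdot\xi=0\}$ has rank two. For $\delta>0$ let
\[
K_\delta(x):=\sum_{k\in\Gamma}\exp\big(-\delta|k|^2+2\pi ik\cdot x\big),\qquad \Phi_\delta:=\Delta^{-1}(K_\delta-1).
\]
The function $K_\delta$ is the average of a heat kernel of $\T^3$ over the closed lines parallel to $\xi$. So $K_\delta\ge0$ and $\int K_\delta=1$, whence $\|\Delta\Phi_\delta\|_1\le2$. On the other hand, because $\Gamma$ has rank two,
\[
\|\nabla\Phi_\delta\|_2^2=\sum_{k\in\Gamma\setminus\{0\}}\frac{\exp(-2\delta|k|^2)}{4\pi^2|k|^2}\to\infty\qquad\text{as }\delta\to0 .
\]
Since $\p_\xi\Phi_\delta=0$, the norm $\|\p_\eta\Phi_\delta\|_2$ is unbounded in $\delta$ for some member $\eta$ of an orthonormal basis of $\xi^\perp$. Choose $\delta_n$ with $L_n:=\|\p_\eta\Phi_{\delta_n}\|_2\ge n^2$, and set
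\[
\psi_n(x):=\frac{\Phi_{\delta_n}(nx)}{nL_n}.
\]
Then $\|\phi_n\|_2=1$ and $\|\Delta\psi_n\|_1\le2n/L_n\le2/n$. As $\psi_n$ is mean-free, \eqref{green} gives \eqref{prof-2}. Finally, the Fourier coefficients of $\phi_n^2-1$ are bounded by $1$ and vanish for $|k|<n$, which proves \eqref{prof-1}.
\end{proof}

\subsection{Velocity flows}

\begin{lemma}\label{lem-flow}
Let $\xi$ be rational and $\chi\in C^\infty(\T^3)$. There are smooth divergence-free fields $V_n$ and smooth symmetric matrix fields $A_n,B_n,C_n$ such that
\begin{gather}
\D A_n=V_n,\qquad \D B_n=\Delta V_n,\qquad \D C_n=\D(V_n\otimes V_n-\chi^2\xi\otimes\xi),\label{flow-1}\\
\|V_n\|_2\to\|\chi\|_2,\qquad \|V_n\|_1+\|A_n\|_1+\|B_n\|_1+\|C_n\|_1\to0 .\label{flow-2}
\end{gather}
\end{lemma}

\begin{proof}
With $\eta$, $\psi_n$, $\phi_n$ from Lemma \ref{lem-profile}, define
\[
V_n:=\p_\eta(\chi\psi_n)\,\xi-\p_\xi(\chi\psi_n)\,\eta=\chi\phi_n\,\xi+\psi_n(\p_\eta\chi\,\xi-\p_\xi\chi\,\eta).
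\]
The first expression shows that $V_n$ is divergence-free and mean-free. The second, with \eqref{prof-1} and \eqref{prof-2}, shows that
\begin{equation}\label{principal}
\|V_n-\chi\phi_n\xi\|_2\to0,\qquad \|V_n\|_2\to\|\chi\|_2,\qquad\|V_n\|_1\to0 .
\end{equation}
Take $A_n:=\RR V_n$. Then $\D A_n=V_n$, and $\|A_n\|_1\to0$ by Lemma \ref{lem-R}.

\smallskip
\noindent{\bf Viscous error.}
Let $g_n:=\Delta(\chi\psi_n)$, so that $\p_\xi g_n=\Delta(\psi_n\p_\xi\chi)$. By the Leibniz rule and \eqref{prof-2}, both $g_n$ and $\p_\xi g_n$ tend to zero in $L^1$. Moreover,
\[
\Delta V_n=\p_\eta g_n\,\xi-\p_\xi g_n\,\eta=\dv\big(g_n(\xi\otimes\eta+\eta\otimes\xi)\big)-2\,\p_\xi g_n\,\eta .
\]
So $B_n:=g_n(\xi\otimes\eta+\eta\otimes\xi)-2\RR(\p_\xi g_n\,\eta)$ has the required properties.

\smallskip
\noindent{\bf Oscillation error.}
Since $\p_\xi\phi_n=0$,
\[
f_n:=\dv\big(\chi^2(\phi_n^2-1)\,\xi\otimes\xi\big)=(\phi_n^2-1)\,\p_\xi(\chi^2)\,\xi .
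\]
The field $f_n$ is mean-free. By \eqref{prof-1}, it is bounded in $L^1$ and tends to zero in distributions. Lemma \ref{lem-R} gives $\|\RR f_n\|_1\to0$. Hence
\[
C_n:=V_n\otimes V_n-\chi^2\phi_n^2\,\xi\otimes\xi+\RR f_n
\]
satisfies \eqref{flow-1}, and it tends to zero in $L^1$ by \eqref{principal}.
\end{proof}

\section{Reynolds stress}\label{sec-stress}

Fix $\tau\in(0,T)$. A \emph{correction} is a pair $(w,N)\in X_2\times X_1$ that vanishes for $t\le\tau$, with $w$ divergence-free and $N$ symmetric, such that a.s., for all $t\in[0,T]$,
\begin{equation}\label{corr}
w(t)=\int_0^t(\nu\Delta w-\D N)\dd s,\qquad \int\tr N(t)=0 .
\end{equation}
Corrections form a vector space. Adding one to a pair $(u,S)$ changes neither the validity of \eqref{lin} nor the value of $\int\tr S$.

\begin{proposition}\label{prop-absorb}
Let $Q\in X_1$ be symmetric and nonnegative, with $Q(t)=0$ for $t\le\tau$. For every scalar $g\in X_2$ and every $\delta>0$, there is a correction $(w,N)$ with
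\begin{equation}\label{absorb}
\|N-w\otimes w+Q\|_{X_1}+\|gw\|_{X_1}<\delta .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the set of all $Q\in X_1$ such that \eqref{absorb} can be achieved for every $g$ and $\delta$.

\medskip
\noindent{\bf Step 1. The set $\mathcal A$ is closed under limits and sums.}
It is closed in $X_1$ by the triangle inequality. Let $Q_1,Q_2\in\mathcal A$. First choose $(w_1,N_1)$ for the data $Q_1$, $g$, $\delta/2$. Then choose $(w_2,N_2)$ for the data $Q_2$, $|g|+2|w_1|$, $\delta/2$. Since $|w_1\otimes w_2+w_2\otimes w_1|\le2|w_1||w_2|$, the correction $(w_1+w_2,N_1+N_2)$ satisfies \eqref{absorb} for $Q_1+Q_2$.

\medskip
\noindent{\bf Step 2. Elementary stresses belong to $\mathcal A$.}
We call $Q$ elementary if
\[
Q=\mathbf 1_E(\omega)\,a(t)^2\chi(x)^2\,\xi\otimes\xi,
\]
where $\xi$ is rational, $\chi$ and $a$ are smooth, and for some $s\in[\tau,T]$ we have $E\in\F_s$ and $a=0$ on $[0,s]$. With the fields of Lemma \ref{lem-flow}, set
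\[
w_n:=\mathbf 1_E\,aV_n,\qquad
N_n^0:=w_n\otimes w_n-Q+\mathbf 1_E\big(\nu aB_n-a'A_n-a^2C_n\big).
\]
Both processes are adapted, because they vanish for $t\le s$. By \eqref{flow-1},
\[
\D N_n^0=\mathbf 1_E(\nu a\Delta V_n-a'V_n)=\nu\Delta w_n-\p_tw_n .
\]
By \eqref{flow-2}, the quantities $\|N_n^0-w_n\otimes w_n+Q\|_1$ and $\int\tr N_n^0$ tend to zero uniformly in $(t,\omega)$. Put $N_n:=N_n^0-\frac13\big(\int\tr N_n^0\big)\Id$. Then $(w_n,N_n)$ is a correction, and the first term in \eqref{absorb} tends to zero.

For the second term, let $\lambda>0$ and use $|g|\le\lambda+(|g|-\lambda)_+$ to get
\[
\|gw_n\|_{X_1}\le\sup|a|\,\Big(\lambda\|V_n\|_1+\|(|g|-\lambda)_+\|_{X_2}\|V_n\|_2\Big).
\]
By Dini's theorem and dominated convergence, $\|(|g|-\lambda)_+\|_{X_2}\to0$ as $\lambda\to\infty$. Letting $n\to\infty$ and then $\lambda\to\infty$ gives $\|gw_n\|_{X_1}\to0$.

\medskip
\noindent{\bf Step 3. Finite sums of elementary stresses are dense.}
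Let $Q$ be as in the proposition, extended by zero to negative times. For $h>0$ put $s_i:=\tau+ih$, $i\in\Z$. Choose smooth functions $a_i$, supported in $[s_i,s_i+2h]$, with $\sum_ia_i^2=1$. By uniform continuity of the paths and dominated convergence,
\[
\sum_{i:\ \tau\le s_i\le T}a_i(t)^2Q(s_i)\to Q\quad\text{in }X_1\quad\text{as }h\to0 .
\]
Each $Q(s_i)$ is an $\F_{s_i}$-measurable random variable with values in the separable cone of nonnegative symmetric $L^1$ fields. It is therefore a limit in $L^r(\Omega;L^1)$ of finite sums of terms $\mathbf 1_EB$, with $E\in\F_{s_i}$ and $B$ a deterministic field in that cone.

Each such $B$ is an $L^1$ limit of nonnegative simple functions. By the spectral theorem, these are finite sums of fields $b(x)^2\,\xi\otimes\xi$ with $b\in L^2$ and $\xi$ a constant unit vector. Finally, approximate $b$ in $L^2$ by smooth functions and $\xi$ by rational vectors.

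Thus $Q$ is a limit in $X_1$ of finite sums of elementary stresses. By Steps 1 and 2, $Q\in\mathcal A$.
\end{proof}

\section{Proof of main results}\label{sec-proof}

\subsection{Main iteration}

\begin{proof}[Proof of Proposition \ref{prop-iter}]
Let $R$ and $\gamma$ be the stress and the gap of $(u,S)$. Choose $\sigma\in(0,1)$ with $\sigma\max\gamma\le\ve/3$. We move all but the fraction $\sigma$ of the gap into the stress:
\[
\widetilde R:=R+\tfrac13(1-\sigma)\gamma\,\Id\ge0 .
\]
Since $\widetilde R(0)=0$, dominated convergence provides $\tau\in(0,T)$ and a continuous function $\theta:[0,T]\to[0,1]$, vanishing on $[0,\tau]$, such that
\[
\|(1-\theta)\widetilde R\|_{X_1}\le\ve/3 .
\]
Fix $\delta$ with $0<3\delta<\sigma\min_{[\tau,T]}\gamma$. Let $(w,N)$ be the correction given by Proposition \ref{prop-absorb} for $Q:=\theta\widetilde R$ and $g:=2|u|$. Then
\[
F:=N-w\otimes w+Q-u\otimes w-w\otimes u
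\]
is symmetric, vanishes for $t\le\tau$, and satisfies $\|F\|_{X_1}<\delta$. Define
\[
u_+:=u+w,\qquad S_+:=S+N+\big(\tfrac13(1-\sigma)\gamma+|F|\big)\Id .
\]
This pair satisfies \eqref{lin}, because $\D$ annihilates scalar multiples of $\Id$. Using \eqref{corr}, we find that its stress and its gap are
\[
R_+=(1-\theta)\widetilde R+F^\sharp,\qquad \gamma_+(t)=\sigma\gamma(t)-3\,\E\|F(t)\|_1 .
\]
Thus $R_+\ge0$ and $R_+(0)=0$. Also $\gamma_+>0$ on $(0,\tau]$ because $F$ vanishes there, and on $[\tau,T]$ by the choice of $\delta$. So $(u_+,S_+)$ is admissible, and by \eqref{sharp},
\[
d(u_+,S_+)\le\ve/3+3\delta+\sigma\max\gamma\le\ve .
\]
Finally, $\int\tr N=0$ gives $\|w(t)\|_2^2=\int\tr Q(t)-\int\tr(N-w\otimes w+Q)(t)$. Since $\int\tr Q\le\sqrt3\|R\|_1+\gamma$ and $3\delta\le\max\gamma$, we conclude that
\[
\|w\|_{X_2}^2\le\sqrt3\,\|R\|_{X_1}+\max\gamma+\sqrt3\,\delta\le2\,d(u,S).\qedhere
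\]
\end{proof}

\subsection{Global continuous energy solutions}

\begin{proof}[Proof of Theorem \ref{thm-sto}]
Start from Proposition \ref{prop-init} and apply Proposition \ref{prop-iter} repeatedly. This gives admissible relaxed solutions $(u^q,S^q)$, $q\ge1$, with
\[
d(u^q,S^q)\le4^{-q},\qquad \|u^{q+1}-u^q\|_{X_2}\le\sqrt2\cdot2^{-q}.
\]
Hence $u^q$ converges in $X_2$ to a divergence-free process $v$. In particular, $v$ is adapted and belongs to $L^{2r}(\Omega;C([0,T];L^2))$. The stresses tend to zero in $X_1$, so $S^q\to v\otimes v$ in $X_1$. The linear equation \eqref{lin} passes to the limit, and $v$ solves \eqref{SNS}. The gaps tend to zero as well, so for every $t\in[0,T]$
\[
\E\|v(t)\|_2^2=\lim_{q\to\infty}\E\int\tr S^q(t)=e(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-sto}]
The events $\Omega_k:=\{k\le\|v_0\|_2<k+1\}$, $k\ge0$, belong to $\F_0$ and partition $\Omega$. Discard those of probability zero, and give each remaining one the trace filtration and the conditional probability. On this basis $W$ is still a $GG^*$-Wiener process, since its increments are independent of $\F_0$, and $v_0$ is bounded.

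Fix $c>0$. Apply Theorem \ref{thm-sto} on each $\Omega_k$, with $T=1$ and
\[
e(t)=\E\big[\|v_0\|_2^2\,\big|\,\Omega_k\big]+(\kappa+c)t .
\]
Equation \eqref{lin} is a pathwise identity, so the resulting processes combine into an adapted solution $v^c$ on $\Omega\times[0,1]$. Different values of $c$ give different conditional mean energies, and hence different solutions.

Now repeat the construction with the datum $v^c(1)$, the filtration $\{\F_{1+t}\}$ and the Wiener process $W(1+t)-W(1)$. This extends $v^c$ to $[0,2]$, and by induction to $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-nonuniq} and \ref{thm-det}]
Take $G=0$ and let $\Omega$ be a single point in Corollary \ref{cor-sto} and Theorem \ref{thm-sto}, respectively.
\end{proof}

\begin{remark}[Decreasing energy]\label{rem-decr}
Let $G=0$, and let $v_0$ be deterministic and mean-free. The Galerkin energy identity and Poincar\'e's inequality give
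\[
\|u_n(t)\|_2^2\le\exp(-8\pi^2\nu t)\|v_0\|_2^2 .
\]
We may use the right-hand side in place of $\|v_0\|_2^2+\kappa t+m_n(t)$ in \eqref{Sn}, and in place of $e_*$ in \eqref{e-cond} and \eqref{Zj}. The rest of the proof is unchanged. So Theorem \ref{thm-det} holds for every continuous $e$ with $e(0)=\|v_0\|_2^2$ and $e(t)>\exp(-8\pi^2\nu t)\|v_0\|_2^2$ on $(0,T]$. For $v_0\ne0$ this includes the constant profile and infinitely many smooth, strictly decreasing ones.
\end{remark}

\section{Appendix}

Let $\Delta^{-1}$ denote the inverse of the Laplacian on mean-free functions, extended by zero on constants. It is convolution with the Green function $\mathcal G$ of $\T^3$. This function is smooth away from the origin, near which $|\mathcal G(x)|\lesssim|x|^{-1}$ and $|\nabla\mathcal G(x)|\lesssim|x|^{-2}$. So $\mathcal G\in L^2$ and $\nabla\mathcal G\in L^1$, and Young's inequality gives
\begin{equation}\label{green}
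\|\Delta^{-1}f\|_2+\|\nabla\Delta^{-1}f\|_1\lesssim\|f\|_1 .
\end{equation}

\begin{lemma}[Inverse divergence]\label{lem-R}
For a vector field $f$ let $\RR f:=\nabla\Delta^{-1}f+(\nabla\Delta^{-1}f)^{T}$. Then $\D\RR f=\Pi f$ if $f$ is mean-free, and
\[
\|\RR f\|_1\lesssim\|f\|_1,\qquad\|\RR f\|_1\lesssim\|f\|_{H^{-1}} .
\]
If $(f_n)$ is bounded in $L^1$ and tends to zero in distributions, then $\|\RR f_n\|_1\to0$.
\end{lemma}

\begin{proof}
For mean-free $f$ we have $\dv\RR f=f+\nabla\Delta^{-1}\dv f$, which gives the identity. The first bound is \eqref{green}. The second follows from $\|\RR f\|_1\le\|\RR f\|_2$ and Plancherel's theorem. For the last claim, write $\nabla\mathcal G=K+K'$, where $K$ is a trigonometric polynomial and $\|K'\|_1\le\ve$. Then $K*f_n\to0$ uniformly, while $\|K'*f_n\|_1\lesssim\ve\sup_n\|f_n\|_1$.
\end{proof}

The next lemma is standard; see \cite[Chapters 5 and 6]{DZ} or \cite[Proposition 3.1]{HZZ1}.

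\begin{lemma}[Stochastic Stokes equation]\label{lem-z}
The process $z(t):=\exp(\nu t\Delta)v_0+\int_0^t\exp(\nu(t-s)\Delta)\dd W(s)$ is adapted and has a version with paths in $C([0,T];H)$. All moments of $\sup_{t\le T}\|z(t)\|_2$ are finite, and
\begin{equation}\label{z-eq}
z(t)=v_0+\nu\int_0^t\Delta z\dd s+W(t).
\end{equation}
\end{lemma}

Let $\Pi_n$ be the orthogonal projection onto the divergence-free trigonometric polynomials with frequencies in $\{\max_i|k_i|\le n\}$.

\begin{lemma}[Galerkin approximations]\label{lem-gal}
The finite-dimensional equation
\begin{equation}\label{gal-eq}
u_n(t)=\Pi_nv_0+\int_0^t\big(\nu\Delta u_n-\Pi_n\dv(u_n\otimes u_n)\big)\dd s+\Pi_nW(t)
\end{equation}
has a continuous adapted solution on $[0,T]$ with values in the range of $\Pi_n$. The process $m_n(t):=2\int_0^t\langle u_n,\mathrm dW\rangle$ is a martingale, and
\begin{equation}\label{gal-en}
\|u_n(t)\|_2^2\le\|v_0\|_2^2+\kappa t+m_n(t).
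\end{equation}
For every $p<\infty$ there is a constant $C$, independent of $n$ and of $t\in[0,T]$, such that
\begin{equation}\label{gal-mom}
\Big\|\sup_{s\le T}\|u_n(s)\|_2\Big\|_{L^p(\Omega)}\le C,\qquad
\Big\|\sup_{s\le t}|m_n(s)|\Big\|_{L^p(\Omega)}\le C\sqrt t .
\end{equation}
\end{lemma}

\begin{proof}
The drift is a polynomial, so there is a unique maximal solution. Since $\langle\dv(u_n\otimes u_n),u_n\rangle=0$, It\^o's formula gives
\[
\|u_n(t)\|_2^2+2\nu\int_0^t\|\nabla u_n\|_2^2\dd s=\|\Pi_nv_0\|_2^2+t\tr(\Pi_nGG^*)+m_n(t),
\]
and hence \eqref{gal-en}.

We may assume $p\ge2$. Stop the process when $\|u_n\|_2$ reaches a level $L>M$, and let $b<\infty$ be the $L^{2p}(\Omega)$ norm of $\sup_s\|u_n(s)\|_2$ for the stopped process. The quadratic variation of $m_n$ grows at rate at most $4\kappa\|u_n\|_2^2$. The Burkholder-Davis-Gundy inequality therefore gives, for the stopped martingale,
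\[
\Big\|\sup_{s\le t}|m_n(s)|\Big\|_{L^p(\Omega)}\le C_p\sqrt{\kappa t}\,b .
\]
By \eqref{gal-en}, $b^2\le M^2+\kappa T+C_p\sqrt{\kappa T}\,b$, so $b$ is bounded independently of $n$ and $L$. Letting $L\to\infty$ rules out explosion and proves \eqref{gal-mom}. The second bound in \eqref{gal-mom} shows that the local martingale $m_n$ is a martingale.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCV} T. Buckmaster, M. Colombo and V. Vicol. Wild solutions of the Navier-Stokes equations whose singular sets in time have Hausdorff dimension strictly less than 1. {\it J. Eur. Math. Soc.} 24 (2022), 3333--3378.

\bibitem{BV} T. Buckmaster and V. Vicol. Nonuniqueness of weak solutions to the Navier-Stokes equation. {\it Ann. of Math.} 189 (2019), 101--144.

\bibitem{BMS} J. Burczak, S. Modena and L. Sz\'ekelyhidi Jr. Non uniqueness of power-law flows. {\it Comm. Math. Phys.} 388 (2021), 199--243.

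\bibitem{CZZ} A. Cheskidov, Z. Zeng and D. Zhang. Existence and non-uniqueness of weak solutions with continuous energy to the 3D deterministic and stochastic Navier-Stokes equations. arXiv:2407.17463, 2024.

\bibitem{CZZ2} A. Cheskidov, Z. Zeng and D. Zhang. Global dissipative solutions of the 3D Navier-Stokes and MHD equations. arXiv preprint, 2025.

\bibitem{DaS} S. Daneri and L. Sz\'ekelyhidi Jr. Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations. {\it Arch. Ration. Mech. Anal.} 224 (2017), 471--514.

\bibitem{DZ} G. Da Prato and J. Zabczyk. {\it Stochastic Equations in Infinite Dimensions}. Second edition, Cambridge University Press, 2014.

\bibitem{DS09} C. De Lellis and L. Sz\'ekelyhidi Jr. The Euler equations as a differential inclusion. {\it Ann. of Math.} 170 (2009), 1417--1436.

\bibitem{DS10} C. De Lellis and L. Sz\'ekelyhidi Jr. On admissibility criteria for weak solutions of the Euler equations. {\it Arch. Ration. Mech. Anal.} 195 (2010), 225--260.

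\bibitem{FG} F. Flandoli and D. Gatarek. Martingale and stationary solutions for stochastic Navier-Stokes equations. {\it Probab. Theory Related Fields} 102 (1995), 367--391.

\bibitem{GL} B. Gess and R. Lasarzik. Probabilistically strong solutions to stochastic Euler equations. arXiv:2601.22073, 2026.

\bibitem{HZZ1} M. Hofmanov\'a, R. Zhu and X. Zhu. Global-in-time probabilistically strong and Markov solutions to stochastic 3D Navier-Stokes equations: existence and nonuniqueness. {\it Ann. Probab.} 51 (2023), 524--579.

\bibitem{HZZ2} M. Hofmanov\'a, R. Zhu and X. Zhu. Non-unique ergodicity for deterministic and stochastic 3D Navier-Stokes and Euler equations. arXiv preprint, 2022.

\bibitem{Hopf} E. Hopf. \"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen. {\it Math. Nachr.} 4 (1951), 213--231.

\bibitem{Leray} J. Leray. Sur le mouvement d'un liquide visqueux emplissant l'espace. {\it Acta Math.} 63 (1934), 193--248.

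\bibitem{Luo} X. Luo. Stationary solutions and nonuniqueness of weak solutions for the Navier-Stokes equations in high dimensions. {\it Arch. Ration. Mech. Anal.} 233 (2019), 701--747.

\bibitem{Nash} J. Nash. $C^1$ isometric imbeddings. {\it Ann. of Math.} 60 (1954), 383--396.

\bibitem{SS} G. Sattig and L. Sz\'ekelyhidi Jr. The Baire category method for intermittent convex integration. arXiv:2305.04644, 2023.

\bibitem{SW} L. Sz\'ekelyhidi Jr. and E. Wiedemann. Young measures generated by ideal incompressible fluid flows. {\it Arch. Ration. Mech. Anal.} 206 (2012), 333--366.

\bibitem{Zhao} X. Zhao. Compactly supported finite-energy stationary solutions of the three-dimensional Navier-Stokes equations. arXiv:2608.17383, 2026.

\end{thebibliography}

\end{document}
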